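# A short proof of the higher spectral flow formula for Dirac operators with local boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that the $K$-theory valued spectral flow of a family of Dirac operators with a local boundary condition equals that of a family of boundary Dirac operators. We give a short proof. We couple the interior operator to the boundary operator through the boundary value of the section. In the square of the coupled operator, the two indefinite boundary terms cancel. The coupled operator therefore has an arbitrarily large spectral gap, and the formula follows.

## 1. Introduction

### 1.1. The theorem

Let $M\to S$ be a smooth fibre bundle over a compact manifold. Its fibre $Y$ is compact and even-dimensional, with boundary $Z$, and carries a Riemannian metric depending smoothly on the base point. Let $\Sigma=\Sigma_+\oplus\Sigma_-$ be a graded Hermitian Clifford module for the vertical tangent bundle. We write $\gamma$ for its grading operator, $c$ for the Clifford action, $\nabla$ for a Hermitian Clifford connection preserving the grading, and $D=\sum c(e_i)\nabla_{e_i}$ for the fibrewise Dirac operator. No product structure near $Z$ is assumed.

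Let $\nu$ be the inward unit normal, and put
$$J=c(\nu),\qquad V=\Sigma_+|_{\partial M},\qquad \tilde c(e)=-Jc(e)\quad(e\in TZ).$$
The boundary value of a section $s$ of $\Sigma$ is uniquely $s|_Z=u+Jv$, with $u,v$ sections of $V$.

Let $F$ be a smooth invertible self-adjoint endomorphism of $V$ commuting with $\tilde c$. The operator $D_F$ is $D$ on the domain
$$\{s\in H^1(Y,\Sigma): v=Fu\}.$$
It is self-adjoint [GL, Proposition 3.1].

Let $V_\pm$ be the positive and negative eigenbundles of $F$. Let $B_\pm$ be Dirac operators on $V_\pm$, that is, smooth families of formally self-adjoint first-order operators on $Z$ with symbol $\tilde c$. Put $B=B_+\oplus B_-$.

For one of these families $A$ and a smooth map $g:M\to U(N)$, let $\operatorname{sf}(A,g)\in K(S)$ be the higher spectral flow along the segment from $A$ to $gAg^{-1}$. Its definition is recalled in Section 2. On the boundary, $g$ acts by its restriction.

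**Theorem.**

(a) $\operatorname{Ind}D_F=\operatorname{Ind}B_+=-\operatorname{Ind}B_-$ in $K^1(S)$.

(b) Suppose $\operatorname{Ind}D_F=0$. Then $D_F$, $B_+$ and $B_-$ have spectral sections, and for every smooth $g:M\to U(N)$,
$$\operatorname{sf}(D_F,g)=\operatorname{sf}(B_+,g)=-\operatorname{sf}(B_-,g)\qquad\text{in }K(S).$$

Take $\Sigma$ to be the spinor bundle twisted by a bundle $E$, and $F$ an endomorphism of $E|_{\partial M}$. Then (b) is exactly the main theorem of Yu [Y, Theorem 3.1], torsion included.

### 1.2. Earlier proofs

Prokhorova [P1] studied the problem for planar domains. Gorokhovsky and Lesch [GL] proved (b) when $S$ is a point. They deform all data to product form and then use Getzler's formula and the heat kernel of a half-cylinder.

Yu [Y] proved (b) for families. He deforms the data to product form, proves a vanishing theorem for definite $F$, splits off a finite cylinder by Bunke's gluing method, and computes the spectrum on that cylinder.

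Later work treats the $K^1$-index, which encodes the spectral flow when the base is $S\times S^1$. Prokhorova [P2] computed this index for surfaces. Ivanov computed it for "Dirac-like" boundary problems in all dimensions. He first deduced the result from a general index theorem [I1, Section 15]. He then gave an analytic proof [I2, Theorem 7.3], which uses boundary triplets, abstract Lions–Magenes theorems and the Calderón projector.

### 1.3. What is new

The contribution is the proof. After replacing $F$ by its sign, we write down one explicit deformation of $D_F\oplus B_-$. It is formally
$$A_t=\begin{pmatrix}D_F+t^2\gamma& t\,b^*\\ t\,b&B_-\end{pmatrix},$$
where $b$ takes one component of the boundary value. Expanding a square gives $A_t^2\ge t^4-C_0$. The commutator $[A_t,g]$ does not depend on $t$. Hence the positive spectral projection of $A_t$ almost commutes with $g$ for large $t$, and the spectral flow of $D_F\oplus B_-$ vanishes.

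The metric, the connections and $g$ are never deformed. There is no gluing formula, model problem, heat kernel, Calderón projector or index theorem. Beyond the facts needed to state the theorem, we use Green's formula, the Weitzenböck formula and elementary functional analysis.

Several ingredients have precedents.

- The term $\gamma$ is used for definite $F$ in [GL, Corollary 3.4].
- Opening a gap with a large parameter is a familiar way to prove cobordism invariance [H, Br].
- Inequality (7) below is a form of the spinorial Reilly formula; see [HMZ].
- Adding a boundary summand to the Hilbert space is the classical treatment of eigenvalue-dependent boundary conditions [W].
- Physicists change boundary conditions by coupling to a boundary fermion [DGP].

I have not found the operator $A_t$, or this argument, in the literature.

## 2. Definitions

This section only recalls the meaning of the terms in the theorem. All constructions are fibrewise, and all constants are uniform over the compact base.

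Put $\chi(x)=\frac2\pi\arctan x$. For a self-adjoint operator $A$, the spectral theorem gives
$$\chi(A)=\frac1\pi\int_{|\lambda|\ge1}(A+i\lambda)^{-1}d\lambda,\qquad \operatorname{sgn}A=\frac1\pi\int_{\mathbb R}(A+i\lambda)^{-1}d\lambda. \tag{1}$$
The second formula is for invertible $A$. Both integrals are strong limits of symmetric truncations.

**Continuity.** Let $A$ be $D_F$, $B_\pm$, or a direct sum of these. It has compact resolvent by Rellich's theorem.

Locally over $S$, trivialize the fibration and the Hermitian bundles, and absorb the volume densities. Using parallel transport for a unitary connection that preserves the subbundle $\{v=Fu\}$, we can make this subbundle constant. Then $A$ has a fixed domain and is norm continuous as a map from that domain to $L^2$. This implies that $\chi(A)$ is norm continuous [L, Proposition 2.2].

A *continuous family* of bounded operators means one that is norm continuous in such trivializations. For families of compact operators this does not depend on the trivialization.

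**Spectral sections.** The class $\operatorname{Ind}A\in K^1(S)$ is the index of the self-adjoint Fredholm family $\chi(A)$. It is additive and homotopy invariant, and it changes sign with $A$.

A *generalized spectral section* of $A$ is a continuous family of orthogonal projections $P$ such that $2P-1-\chi(A)$ is compact. If one exists, then $\operatorname{Ind}A=0$, because $2P-1$ is invertible.

Conversely, if $\operatorname{Ind}A=0$, then $A$ has a *spectral section* [MP, Proposition 1]; see also [I3]. This is a $P$ as above that agrees with the positive spectral projection on all eigenvectors whose eigenvalue is large in absolute value.

**Difference classes.** Let $P,Q$ be continuous families of projections with compact difference. Put
$$[P-Q]=\operatorname{Ind}\,(Q:\operatorname{im}P\to\operatorname{im}Q)\in K(S).$$
Additivity of the index under composition gives $[P-Q]+[Q-Q']=[P-Q']$.

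The operator
$$QP+(1-Q)(1-P)=1+(2Q-1)(P-Q)$$
is the direct sum of the maps defining $[P-Q]$ and $[(1-P)-(1-Q)]$. It is a compact perturbation of $1$, and it is invertible if $\|P-Q\|<1$. Hence
$$[(1-P)-(1-Q)]=-[P-Q],\qquad [P-Q]=0\ \text{ if }\ \|P-Q\|<1. \tag{2}$$

**Higher spectral flow.** Consider a path of families $A(\tau)$, $0\le\tau\le1$, with spectral sections $Q_0,Q_1$ at its ends. Dai and Zhang [DZ] define its higher spectral flow as $[Q_1-P(1)]-[Q_0-P(0)]$. Here $P(\tau)$ is any generalized spectral section of the whole path.

When $g$ is present, we tensor all operators with the identity of $\mathbb C^N$. The class $\operatorname{sf}(A,g)$ is the flow of the path $A+\tau K$, where $K=gAg^{-1}-A$ is bounded, with $Q_0=P$ and $Q_1=gPg^{-1}$.

By (1) and the resolvent identity, $\chi(A+\tau K)-\chi(A)$ is a norm convergent integral of compact operators. So we may take $P(\tau)=P$, and
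$$\operatorname{sf}(A,g)=[gPg^{-1}-P]. \tag{3}$$

Any generalized spectral section $P'$ gives the same value in (3), since $[gP'g^{-1}-gPg^{-1}]=[P'-P]$. Thus $\operatorname{sf}$ is additive under direct sums, and $\operatorname{sf}(-A,g)=-\operatorname{sf}(A,g)$ by (2).

## 3. Two integrations by parts

Norms and inner products without subscripts are those of $L^2(Y)$ or $L^2(Z)$. For $s\in H^1(Y,\Sigma)$ with $s|_Z=u+Jv$, put
$$a=\frac{u+v}{\sqrt2},\qquad b=\frac{u-v}{\sqrt2}.$$
We write $a',b'$ for the corresponding data of a second section $s'$. The usual trace inequality reads
$$\|a\|^2+\|b\|^2=\|s|_Z\|^2\le C\,\|s\|\,\|s\|_{H^1}. \tag{4}$$

Green's formula is
$$\langle Ds,s'\rangle-\langle s,Ds'\rangle=-\langle Js|_Z,s'|_Z\rangle=\langle v,u'\rangle-\langle u,v'\rangle=\langle a,b'\rangle-\langle b,a'\rangle. \tag{5}$$
The grading $\gamma$ anticommutes with $D$ and interchanges $a$ and $b$. Taking $s'=\gamma s$ gives
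$$2\operatorname{Re}\langle Ds,\gamma s\rangle=\|a\|^2-\|b\|^2. \tag{6}$$

**Lemma 1.** There is a constant $C_0>0$ such that, for all $s\in H^1(Y,\Sigma)$,
$$\|Ds\|^2+2\operatorname{Re}\langle Ba,b\rangle\ \ge\ \tfrac12\|\nabla s\|^2-C_0\|s\|^2. \tag{7}$$
Here $\langle Ba,b\rangle$ is the pairing of $H^{-1/2}(Z)$ with $H^{1/2}(Z)$.

*Proof.* Both sides are continuous on $H^1$, so we may assume that $s$ is smooth. Integrating the Weitzenböck formula $D^2=\nabla^*\nabla+\mathcal R$ by parts gives
$$\|Ds\|^2=\|\nabla s\|^2+\langle\mathcal Rs,s\rangle+\big\langle(\nabla_\nu s+JDs)|_Z,\ s|_Z\big\rangle .$$
Along $Z$ we have $\nabla_\nu+JD=-\sum\tilde c(e_i)\nabla_{e_i}$, where the sum runs over an orthonormal frame of $TZ$.

Each $\tilde c(e_i)$ anticommutes with $J$. Up to terms of order zero, this tangential operator therefore sends $u+Jv$ to $-Bu+JBv$. So, up to an error bounded by $C\|s|_Z\|^2$, the boundary term equals
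$$-\langle Bu,u\rangle+\langle Bv,v\rangle=-2\operatorname{Re}\langle Ba,b\rangle .$$
By (4), the error and the curvature term together are bounded by $\frac12\|\nabla s\|^2+C_0\|s\|^2$. ∎

## 4. The coupled operator

In this section $F^2=1$. Subscripts $\pm$ on $a$ and $b$ denote components in $V_\pm$. The boundary condition $v=Fu$ then says that $b_+=0$ and $a_-=0$.

Let $\mathcal H=L^2(Y,\Sigma)\oplus L^2(Z,V_-)$. For $t\ge0$, define an operator $A_t$ in $\mathcal H$ with domain $W_t$ by
$$W_t=\{(s,\phi)\in H^1(Y,\Sigma)\oplus H^1(Z,V_-):\ b_+=0,\ \ a_-=t\phi\},$$
$$A_t(s,\phi)=(Ds+t^2\gamma s,\ \ B\phi+tb).$$
We give $W_t$ the $H^1$ norm. Note that $A_0=D_F\oplus B_-$.

The next lemma is the main step.

**Lemma 2.** For $x=(s,\phi)\in W_t$,
$$\|A_tx\|^2\ \ge\ \tfrac12\|\nabla s\|^2+\|B\phi\|^2+(t^4-C_0)\|x\|^2. \tag{8}$$

*Proof.* The operator $B$ preserves $V_\pm$, so the boundary conditions give $t\langle B\phi,b\rangle=\langle Ba,b\rangle$. Using this and (6), we get
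$$\begin{aligned}
\|Ds+t^2\gamma s\|^2&=\|Ds\|^2+t^4\|s\|^2+t^2\|a\|^2-t^2\|b\|^2,\\
\|B\phi+tb\|^2&=2\operatorname{Re}\langle Ba,b\rangle+\|B\phi\|^2+t^2\|b\|^2 .
\end{aligned}$$
Add the two lines. The terms $t^2\|b\|^2$ cancel. Now apply (7) and $t^2\|a\|^2\ge t^4\|\phi\|^2$. ∎

We also need one identity. Let $x=(s,\phi)\in W_t$ and $x'=(s',\phi')\in W_r$. The right side of (5) is then $t\langle\phi,b'\rangle-r\langle b,\phi'\rangle$, and so
$$\langle A_tx,x'\rangle-\langle x,A_rx'\rangle=(t^2-r^2)\langle\gamma s,s'\rangle+(t-r)\big(\langle\phi,b'\rangle+\langle b,\phi'\rangle\big). \tag{9}$$

**Lemma 3.** The operator $A_t$ is self-adjoint. Wherever it is defined, the resolvent $R_t(\lambda)=(A_t+i\lambda)^{-1}$ is compact, and it is jointly norm continuous in $\lambda$ and the base point.

*Proof.* By (9) with $r=t$, the operator $A_t$ is symmetric. Hence $\|(A_t\pm i)x\|^2=\|A_tx\|^2+\|x\|^2$. By (8) and the elliptic estimate for $B$ on the closed manifold $Z$, this dominates a multiple of $\|x\|_{H^1}^2$. So $A_t\pm i:W_t\to\mathcal H$ is injective with closed range.

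Choose a bounded extension operator $\mathcal E:H^1(Z,V_-)\to H^1(Y,\Sigma)$ with $(\mathcal E\phi)|_Z=(\phi+J\phi)/\sqrt2$. For example, in a local trivialization over $S$, extend this boundary value constantly along a fixed collar and multiply by a cutoff. The section $\mathcal E\phi$ has $a=\phi$ and $b=0$. Therefore
$$T_t(s,\phi)=(s+t\mathcal E\phi,\ \phi)$$
is an isomorphism $W_0\to W_t$.

The maps $(A_t\pm i)T_t:W_0\to\mathcal H$ are injective, have closed range, and depend norm continuously on $t$. They are onto at $t=0$, since $A_0$ is self-adjoint. By constancy of the semi-Fredholm index, they are onto for all $t$. Thus $A_t$ is self-adjoint.

Finally, $R_t(\lambda)=T_t\big((A_t+i\lambda)T_t\big)^{-1}$. The space $W_0$ is constant in our local trivializations, so this formula shows continuity. Compactness follows from Rellich's theorem. ∎

Now let $t^4>C_0$ and put $\delta=(t^4-C_0)^{1/2}$. By (8), $A_t$ has no spectrum in $(-\delta,\delta)$. Let $P_t$ be its positive spectral projection.

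**Proposition 4.** The family $P_t$ is a generalized spectral section of $D_F\oplus B_-$. For every smooth $g:M\to U(N)$, we have $\|gP_tg^{-1}-P_t\|=O(t^{-2})$ as $t\to\infty$, uniformly on $S$.

*Proof.* Let $|\lambda|\ge1$ and let $\xi,\xi'\in\mathcal H$ be unit vectors. Put
$$x=(s,\phi)=R_t(\lambda)\xi,\qquad x'=(s',\phi')=R_0(-\lambda)\xi'.$$
Then $\|x\|\le|\lambda|^{-1}$ and $\|A_tx\|\le1$. So (8) gives $\|s\|_{H^1}\le C$, and then (4) gives $\|b\|\le C|\lambda|^{-1/2}$. The same bounds hold for $x'$ and $b'$. Moreover,
$$\langle(R_0(\lambda)-R_t(\lambda))\xi,\xi'\rangle=\langle\xi,x'\rangle-\langle x,\xi'\rangle=\langle A_tx,x'\rangle-\langle x,A_0x'\rangle .$$
Applying (9) with $r=0$, we obtain
$$\|R_t(\lambda)-R_0(\lambda)\|\le t^2|\lambda|^{-2}+2Ct\,|\lambda|^{-3/2}.$$

By (1),
$$2P_t-1-\chi(A_0)=\frac1\pi\int_{|\lambda|\le1}R_t(\lambda)\,d\lambda+\frac1\pi\int_{|\lambda|\ge1}\big(R_t(\lambda)-R_0(\lambda)\big)\,d\lambda .$$
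Both integrals converge in norm, uniformly on $S$. By Lemma 3, their sum is a continuous family of compact operators. This proves the first assertion.

The map $g$ acts by $(s,\phi)\mapsto(gs,\ g|_Z\,\phi)$. It preserves $W_t$, and it commutes with $\gamma$ and with $s\mapsto b$. Hence
$$K=gA_tg^{-1}-A_t=(gDg^{-1}-D)\oplus(gB_-g^{-1}-B_-)$$
is a bundle endomorphism independent of $t$. The resolvent identity gives
$$\|gR_t(\lambda)g^{-1}-R_t(\lambda)\|\le\frac{\|K\|}{\delta^2+\lambda^2}.$$
Integrating over $\mathbb R$ and using (1), we get $\|gP_tg^{-1}-P_t\|\le\|K\|/(2\delta)=O(t^{-2})$. ∎

## 5. Proof of the theorem

The path $F|F|^{-\tau}$, $0\le\tau\le1$, joins $F$ to its sign and does not change $V_\pm$ or $B_\pm$. It defines a family of boundary problems of the same kind over $S\times[0,1]$. A $K$-theory class on $S\times[0,1]$ has the same restriction at both ends. Apply this to the index of the family and, when that index vanishes, to the class (3). We may therefore assume that $F^2=1$.

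By Proposition 4, $D_F\oplus B_-$ has a generalized spectral section. Hence
$$\operatorname{Ind}D_F+\operatorname{Ind}B_-=0 .$$

Suppose $\operatorname{Ind}D_F=0$. Then both summands have spectral sections. Choose $t$ so large that $\|gP_tg^{-1}-P_t\|<1$ on all of $S$. By (3) and (2),
$$\operatorname{sf}(D_F,g)+\operatorname{sf}(B_-,g)=\operatorname{sf}(D_F\oplus B_-,g)=[gP_tg^{-1}-P_t]=0 .$$

Finally, $\gamma D_F\gamma=-D_{-F}$, and $\gamma$ commutes with $g$. The negative eigenbundle of $-F$ is $V_+$. Applying what we have just proved to $-F$ gives
$$\operatorname{Ind}D_F=-\operatorname{Ind}D_{-F}=\operatorname{Ind}B_+ .$$
When this class vanishes, $B_+$ also has a spectral section, and
$$\operatorname{sf}(D_F,g)=-\operatorname{sf}(D_{-F},g)=\operatorname{sf}(B_+,g).\qquad ∎$$
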